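\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\catcode`\@=11

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\demo{\noindent{\bf Proof .-} }
\def\fine{\hfill$\Box$\par\medskip}
\def\section{\@startsection {section}{1}{\z@}{-3.5ex plus -1ex
minus-.2ex}{2.3ex plus .2ex}{\normalsize\bf}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\bara}{bar}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\depth}{depth}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hc}{H_{\rm c}}
\newcommand{\va}{{\bf a}}
\newcommand{\vb}{{\bf b}}
\newcommand{\vt}{{\bf t}}
\newcommand{\vu}{{\bf u}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vz}{{\bf z}}
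\begin{document}
\begin{center}
{\Large\bf \textsc{On the arithmetical rank of toric varieties as a function of the characteristic}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1truecm
\noindent
{\footnotesize{\bf Abstract} For every finite set $S$ of primes we construct a projective toric variety which is a set-theoretic complete intersection exactly when the characteristic belongs to $S$. More generally, let $e$ be a nonnegative integer function of the characteristic such that $e(p)\leq e(0)$ for all primes $p$, with equality for almost all $p$. Then $e$ is the difference between the arithmetical rank and the codimension of a projective toric variety.\newline
For binomial equations we determine all the functions that occur. In particular, the sets of characteristics in which a toric variety can be a binomial set-theoretic complete intersection are precisely the finite sets of primes, the set of all primes, and the set of all characteristics. This answers a question of Barile.\par}
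\vskip0.5truecm

\section*{Introduction}
Throughout, $K$ is an algebraically closed field. The arithmetical rank $\ara V$ of a variety $V\subset K^N$ is the smallest number of polynomials whose common zero set is $V$. It is at least $\codim V$, and the varieties attaining this bound are the {\it set-theoretic complete intersections}. If $V$ is toric, one may admit binomials only; this gives the {\it binomial arithmetical rank} $\bara V$ and the notion of {\it binomial set-theoretic complete intersection}. Since a monomial parametrization makes sense over every field, both ranks are functions of the characteristic. We ask which functions arise in this way.\newline
That the arithmetical rank can vary with the characteristic was discovered by Barile \cite{B0}. Barile and Lyubeznik \cite{BL} found toric varieties of codimension 2 which are set-theoretic complete intersections in a single characteristic $p$. Barile then found such varieties among the Veronese varieties \cite{B1}, and in every codimension \cite{B2}. In all these examples there is one exceptional prime, and the equations in that characteristic are binomials. She therefore asked in \cite{B4} whether a toric variety can be a binomial set-theoretic complete intersection in several positive characteristics without being one in all of them, and she proved that this cannot happen for simplicial varieties of codimension 2. To our knowledge, no toric example was known for arbitrary equations either.

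We show that every finite set of primes occurs, both for arbitrary and for binomial equations, and that the two ranks can in fact be prescribed in all characteristics at once. Let $\cP$ be the set of primes and let $\cP_0=\cP\cup\{0\}$. Call a function $e:\cP_0\to\bn$ {\it admissible} if $e(p)\leq e(0)$ for all $p\in\cP$, with equality for all but finitely many $p$. We prove (Theorem \ref{mainara}) that for every admissible $e$ there is a projective toric variety $V$ such that
$$\ara V=\codim V+e(\chr K)\qquad\mbox{for every }K.$$
Conversely, the lower bound for $\ara V-\codim V$ given by \'etale depth is an admissible function for every toric variety $V$. We do not know whether $\ara V-\codim V$ itself is always admissible.\newline
For binomial equations the answer is complete (Theorem \ref{mainbar}): the functions $\bara V-\codim V$ are exactly the admissible functions and those obtained from them by increasing the value at $0$. We also obtain, in every positive characteristic, toric set-theoretic complete intersections which are not binomial ones; whether these exist is asked in \cite{B3} and in \cite{B4}, Remark 1.

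Products of the known examples do not give these results, because the cohomological obstruction carried by one factor persists in the product. Instead we arrange $k$ pieces in a cycle, one piece for each prime. The obstruction needs the whole cycle, and it disappears as soon as one of the pieces becomes purely inseparable.

\section{Preliminaries}
By a {\it binomial} we mean a difference $\xi^{\alpha}-\xi^{\beta}$ of monomials with $\alpha\neq\beta$; its {\it exponent vector} is $\alpha-\beta$. The {\it support} of a vector is the set of indices of its nonzero entries.

Let $T=\{\vt_1,\dots,\vt_N\}\subset\bz^n$. We always assume that some integral linear form takes positive values $d_1,\dots,d_N$ on these vectors, and we give the coordinate $\xi_j$ of $K^N$ the weight $d_j$. (So $T$ can be moved into $\bn^n$ by an injective linear map.) The {\it toric variety} $V=V_T$ is the closure of the image of the map $(K^*)^n\to K^N$, $\tau\mapsto(\tau^{\vt_1},\dots,\tau^{\vt_N})$. It need not be normal. If all $d_j$ equal 1, then $V$ is the cone over a projective variety, and we call it {\it projective}. When $K$ varies, $T$ is kept fixed.

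A {\it face} is a set of the form $\sigma=\{j\mid f(\vt_j)=0\}$, where $f$ is a linear form which is nonnegative on $T$. Intersections of faces are faces. Let $R\subset\bz^N$ be the lattice of linear relations among $\vt_1,\dots,\vt_N$; its rank is $\codim V$. Let $R_\sigma$ consist of the relations whose support lies in $\sigma$. We use two standard facts (see \cite{GKZ}, Chapter 5).
\begin{list}{}{}
\item{(I)} A binomial $\xi^{\alpha}-\xi^{\beta}$ vanishes on $V$ if and only if $\alpha-\beta\in R$. In this case a face contains $\supp\alpha$ if and only if it contains $\supp\beta$. If it does, we say that the binomial is {\it supported} on that face.
\item{(II)} A point $\xi\in K^N$ with support $\sigma$ lies on $V$ if and only if $\sigma$ is a face and $\xi^{\gamma}=1$ for all $\gamma\in R_\sigma$.
\end{list}
In particular, for every face $\sigma$, the section $V_\sigma=V\cap K^{\sigma}$ is a toric variety whose codimension in $K^\sigma$ is the rank of $R_\sigma$.

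The first lemma allows us to work with affine varieties only.
\begin{lemma}\label{homog} For each $j$ with $d_j>1$ take a new indeterminate $\omega_j$. Let $V^h$ be the inverse image of $V$ under the substitution $\xi_j\mapsto\xi_j\omega_j^{d_j-1}$. Then $V^h$ is a projective toric variety, and over every $K$ it has the same codimension, arithmetical rank and binomial arithmetical rank as $V$. Weighted homogeneous equations for $V$ give homogeneous equations for $V^h$.
\end{lemma}
\demo The substitution defines a flat, hence open, morphism of affine spaces, so taking inverse images commutes with taking closures. Thus $V^h$ is the toric variety parametrized by $\xi_j=\tau^{\vt_j}\theta_j^{1-d_j}$, $\omega_j=\theta_j$. It has the same codimension as $V$, and all its coordinates have weight 1 if the new parameters $\theta_j$ have weight 1. Equations for $V$ give equations for $V^h$ by substitution, and equations for $V^h$ give equations for $V$ on setting all $\omega_j=1$. Both operations take binomials to binomials or to zero. The last claim is clear.\fine

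\begin{lemma}\label{faces} Let $V,V'$ be toric varieties.
\begin{list}{}{}
\item{(i)} $\bara(V\times V')=\bara V+\bara V'$.
\item{(ii)} If $V$ is a binomial set-theoretic complete intersection, then so is $V_\sigma\subset K^\sigma$ for every face $\sigma$.
\end{list}
\end{lemma}
\demo Consider a system of binomials defining a toric variety, and a face $\sigma$. By (I), the binomials not supported on $\sigma$ vanish identically on $K^\sigma$. Hence those supported on $\sigma$ define the section by $K^\sigma$. Applying this to the two disjoint faces which give $V\times\{0\}$ and $\{0\}\times V'$, we get the inequality $\geq$ in (i). The other inequality is trivial.

If $\codim V$ binomials define $V$, then their exponent vectors are linearly independent, as we see by counting dimensions in $(K^*)^N$. So the number of those supported on $\sigma$ is at most the rank of $R_\sigma$. This gives (ii).\fine

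We now introduce our main family. Let $k\geq1$, and let $m_1,\dots,m_k$ be integers greater than 1. Indices are read modulo $k$. Let $W=W(m_1,\dots,m_k)\subset K^{5k}$ be the toric variety with parameters $s,s_1,\dots,s_k,t_1,\dots,t_k$ and parametrization
$$W:\left\{
\begin{array}{rcl}
x_i&=&s_i\\
y_i&=&ss_i^{-1}\\
u_i&=&t_is_i\\
v_i&=&t_iss_{i+1}^{-1}\\
z_i&=&t_i^{m_i}
\end{array}\right.\qquad(i=1,\dots,k).$$
Give $s_i$ the weight 1, and give $s$ and $t_i$ the weight 2. Then $x_i,y_i$ have weight 1, $u_i,v_i$ have weight 3, and $z_i$ has weight $2m_i$. We have $\dim W=2k+1$ and $\codim W=3k-1$. For $k=1$ this is one of the codimension 2 varieties treated in \cite{BL} and \cite{B3}. Put
$$S(W)=\{p\in\cP\mid\mbox{some $m_i$ is a power of $p$}\}.$$
Every finite set of primes has this form. For $\{p_1,\dots,p_k\}$ take $W(p_1,\dots,p_k)$, and for the empty set take $W(6)$.

Let $Y\subset K^{2k}$ be defined by $x_1y_1=x_2y_2=\cdots=x_ky_k$.
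\begin{lemma}\label{points} A point of $K^{5k}$ belongs to $W$ if and only if $(x,y)\in Y$ and, for all $i$, the following condition holds:
\begin{list}{}{}
\item{$(C_i)$} there is $t_i\in K$ such that $u_i=t_ix_i$, $v_i=t_iy_{i+1}$ and $z_i=t_i^{m_i}$.
\end{list}
\end{lemma}
\demo All components of $Y$ have dimension at least $k+1$, whereas the subset where the products $x_iy_i$ vanish has dimension $k$. Hence the points with $x_i=s_i$ and $y_i=ss_i^{-1}$, where $s,s_i\in K^*$, are dense in $Y$. The formulas in $(C_1),\dots,(C_k)$ define a morphism $Y\times K^k\to K^{5k}$. It is finite, because $t_i^{m_i}=z_i$. So its image is closed, and therefore equals $W$.\fine

\section{The defining equations}
For $i=1,\dots,k$ consider the binomials
\begin{align*}
Q_i&=x_iy_i-x_{i+1}y_{i+1},& E_i&=u_iy_{i+1}-v_ix_i,\\
F_i&=u_i^{m_i}-z_ix_i^{m_i},& G_i&=v_i^{m_i}-z_iy_{i+1}^{m_i}.
\end{align*}
Every term in the binomial expansion of $Q_i^{2m_i-1}$ is divisible by $x_i^{m_i}$ or by $y_{i+1}^{m_i}$. So we can write
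$$Q_i^{2m_i-1}=A_ix_i^{m_i}+B_iy_{i+1}^{m_i},$$
where $A_i,B_i\in\bz[x,y]$ are forms of degree $3m_i-2$. Put
$$F_i'=F_i+B_iQ_i,\qquad\qquad G_i'=G_i-A_iQ_i.$$
These polynomials are weighted homogeneous of degree $3m_i$. They allow us to absorb the equation $Q_i=0$ into the other three. Similar devices are used by Valla \cite{V} for determinantal ideals and by B\u adescu and Valla \cite{BV} for scrolls.
\begin{lemma}\label{block} Fix an index $i$. At every point of $K^{5k}$ the following hold.
\begin{list}{}{}
\item{(i)} $(C_i)$ is equivalent to $E_i=F_i=G_i=0$.
\item{(ii)} If $m_i$ is a power of $\chr K$, then $(C_i)$ is equivalent to $F_i=G_i=0$.
\item{(iii)} $E_i=F_i'=G_i'=0$ is equivalent to $E_i=F_i=G_i=Q_i=0$.
\end{list}
\end{lemma}
\demo Clearly $(C_i)$ implies $E_i=F_i=G_i=0$. Assume these three equations. If $x_i=y_{i+1}=0$, then $u_i=v_i=0$, and any $m_i$-th root of $z_i$ serves as $t_i$. Otherwise $E_i=0$ gives $(u_i,v_i)=t_i(x_i,y_{i+1})$ for some $t_i$, and then $F_i=G_i=0$ gives $t_i^{m_i}=z_i$. This proves (i).

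In (ii), let $t_i$ be the $m_i$-th root of $z_i$. Then $F_i=(u_i-t_ix_i)^{m_i}$ and $G_i=(v_i-t_iy_{i+1})^{m_i}$, and the claim follows.

For (iii) we use the identity
$$y_{i+1}^{m_i}F_i'-x_i^{m_i}G_i'=(u_iy_{i+1})^{m_i}-(v_ix_i)^{m_i}+Q_i^{2m_i}.$$
It shows that $E_i=F_i'=G_i'=0$ implies $Q_i=0$, and hence $F_i=G_i=0$. The converse is evident.\fine

\begin{proposition}\label{equations} Over every $K$, the variety $W$ is defined by the $3k$ equations
$$E_i=F_i'=G_i'=0\qquad(i=1,\dots,k).$$
If $m_j$ is a power of $\chr K$, then $W$ is defined by the $3k-1$ equations
$$F_j=G_j=0,\qquad E_i=F_i'=G_i'=0\qquad(i\neq j).$$
\end{proposition}
\demo Since $Q_1+\cdots+Q_k=0$, any $k-1$ of the polynomials $Q_i$ define $Y$. Both claims now follow from Lemmas \ref{points} and \ref{block}.\fine

\begin{corollary}\label{stci} If $\chr K\in S(W)$, then $W$ is a set-theoretic complete intersection.
\end{corollary}
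For instance, $W(2,3)$ has codimension 5 in $K^{10}$. In characteristic 3 it is the zero set of
$$u_2^3-z_2x_2^3,\qquad v_2^3-z_2y_1^3,\qquad u_1y_2-v_1x_1,$$
$$u_1^2-z_1x_1^2-x_2^3y_2(x_1y_1-x_2y_2),\qquad v_1^2-z_1y_2^2-x_1y_1^3(x_1y_1-x_2y_2).$$
Five other equations define it in characteristic 2. In Section 4 we will see that six are needed in every other characteristic.

\section{The binomial arithmetical rank}
Binomial equations require a second family, which we study by means of gluings. Let $T$ be the disjoint union of two nonempty sets $T_1$ and $T_2$. One says that $T$ is their {\it $p$-gluing} if, for some $\vw\neq0$ and some $\nu\geq0$,
$$\bz T_1\cap\bz T_2=\bz\vw\qquad\mbox{and}\qquad p^{\nu}\vw\in\bn T_1\cap\bn T_2.$$
If one can take $\nu=0$, it is a {\it gluing}. A set is {\it completely $p$-glued} if it is linearly independent or is the $p$-gluing of two completely $p$-glued subsets. {\it Completely glued} sets are defined in the same way. We quote three results.
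\begin{list}{}{}
\item{(G1)} If $\chr K=p>0$, then $V_T$ is a binomial set-theoretic complete intersection if and only if $T$ is completely $p$-glued (\cite{BMT}, Theorem 5).
\item{(G2)} If $\chr K=0$, then $V_T$ is a binomial set-theoretic complete intersection if and only if it is a complete intersection (\cite{BMT}, Theorem 4).
\item{(G3)} If $T$ is completely glued, then over every $K$ the ideal of $V_T$ is generated by $\codim V_T$ binomials (\cite{FMS}).
\end{list}

Let $S=\{p_1,\dots,p_k\}$ be a set of $k\geq1$ primes. Put $M=p_1\cdots p_k$ and $n_i=M/p_i$. Define $h_1=1$ and $h_i=p_{i-1}h_{i-1}+1$ for $2\leq i\leq k$. From now on, indices are again read modulo $k$. Let $\vx,\vt,\vb_1,\dots,\vb_k$ be a basis of $\bz^{k+2}$, and set
$$\vz=M\vt,\qquad\vw_i=h_i(\vx+\vz)+n_i\vt,\qquad\va_i=\vw_i-\vb_i,\qquad\vu_i=\vb_{i-1}+n_i\vt.$$
Let $W'=W'(S)\subset K^{3k+2}$ be the toric variety of the set
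$$T=\{\vx,\vz\}\cup\{\va_i,\vb_i,\vu_i\mid i=1,\dots,k\},$$
with coordinates $x,z,a_i,b_i,u_i$. The sum of the entries is positive on every vector of $T$, and $\codim W'=2k$. We have the relations
\begin{eqnarray}
p_i\vu_i&=&p_i\vb_{i-1}+\vz,\label{relu}\\
p_i\va_i+p_i\vb_i&=&p_ih_i\vx+(p_ih_i+1)\vz,\label{relab}\\
\vu_i+h_i(\vx+\vz)&=&\vb_{i-1}+\va_i+\vb_i.\label{relmix}
\end{eqnarray}

\begin{proposition}\label{barupper} If $\chr K\in S$, then $\bara W'=2k$. Over every $K$ we have $\bara W'\leq2k+1$.
\end{proposition}
\demo Fix $j$. We first show that $T\setminus\{\vu_j\}$ is completely $p$-glued for every prime $p$, and that it is completely glued if $j=1$.

We have $\bz\{\vx,\vz\}\cap\bz\{\va_j,\vb_j\}=\bz p_j\vw_j$. By (\ref{relab}), the set $\{\vx,\vz,\va_j,\vb_j\}$ is thus a gluing of two independent sets. For $i=j+1,\dots,j+k-1$ in turn, we adjoin first $\vu_i$ and then the pair $\{\va_i,\vb_i\}$.

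Let $T'$ be the set reached just before $\vu_i$ is adjoined. The $\vt$-entries of its vectors are divisible by $p_i$, and that of $\vu_i$ is not. Since $\vb_{i-1},\vz\in T'$, relation (\ref{relu}) shows that $T''=T'\cup\{\vu_i\}$ is a gluing, with $\vw=p_i\vu_i$.

No vector of $T''$ involves $\vb_i$, and $\vw_i\in\bz T''$ by (\ref{relmix}). Hence $\bz T''\cap\bz\{\va_i,\vb_i\}=\bz\vw_i$. For $c\in\bn$ put $g=(1+cp_i)h_i-p_{i-1}h_{i-1}$. Then
$$(1+cp_i)\vw_i=\vu_i+p_{i-1}\va_{i-1}+(p_{i-1}-1)\vb_{i-1}+g\vx+(g+c-1)\vz,$$
and this lies in $\bn T''$ whenever $g\geq1$. If $i\not\equiv1$ (mod $k$), then $c=0$ gives $g=1$, so we have a gluing. This covers all steps when $j=1$. If $i\equiv1$, we take $c$ large. Then $\bn T''$ contains $(1+cp_i)\vw_i$ and, by (\ref{relab}), also $p_i\vw_i$. So it contains all large multiples of $\vw_i$, and we have a $p$-gluing for every $p$. This proves the assertion on $T\setminus\{\vu_j\}$.

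By (\ref{relmix}) and (\ref{relu}), $T$ is the $p_j$-gluing of $T\setminus\{\vu_j\}$ and $\{\vu_j\}$, with $\vw=\vu_j$. The first claim now follows from (G1).

By (G3), the toric variety $V$ of $T\setminus\{\vu_1\}$ is defined by $2k-1$ binomials. We show that these binomials, together with
$$u_1^{p_1}-b_k^{p_1}z\qquad\mbox{and}\qquad u_1xz-b_ka_1b_1,$$
define $W'$. Let $(P,u)$ be a common zero, where $P\in V$ and $u$ is the value of $u_1$. The projection $W'\to V$ is finite and dominant, so $(P,u')\in W'$ for some $u'$. If $xz\neq0$ at $P$, the second binomial gives $u=u'$. If $b_kz=0$, the first gives $u=u'=0$.

In the remaining case $x=0$ and $b_kz\neq0$, and $u=\zeta u'$ with $\zeta^{p_1}=1$. Choose $\theta$ with $\theta^{p_1}=1$ and $\theta^{n_1}=\zeta$. Multiplying the parameter belonging to $\vt$ by $\theta$ gives an automorphism of $W'$ which multiplies $u_1$ and $a_1$ by $\zeta$ and fixes the other coordinates. If $a_1=0$, it takes $(P,u')$ to $(P,u)$. If $a_1\neq0$, then $b_1=0$ by (\ref{relab}). Hence $k\geq2$, and $u_2=0$ by (\ref{relu}). In this case we also multiply the parameter belonging to $\vb_1$ by $\zeta$. This restores $a_1$, and otherwise affects only $b_1$ and $u_2$, which are zero. So $(P,u)\in W'$ in all cases.\fine

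\begin{proposition}\label{barlower} If $T$ is the $p$-gluing of two subsets $T_1$ and $T_2$, then $p\in S$.
\end{proposition}
\demo Let $\vw$ and $\nu$ be as in the definition. We claim that
\begin{equation}\label{excluded}
\vw\mbox{ is not proportional to any of }\ \vx,\ \vz,\ \va_j,\ \vb_j,\ \va_j-h_j\vx.
\end{equation}
An element of $\bn T$ with zero $\vx$-entry is a combination of $\vz$ and the vectors $\vb_i,\vu_i$, so it has no negative entry. This excludes $\va_j-h_j\vx=(h_jM+n_j)\vt-\vb_j$.

For the other four vectors it suffices to show that a positive multiple of such a vector has at most one expression as a nonnegative combination of $T$, because $p^\nu\vw$ has two. For $\vz$ and $\vb_j$ this follows from the preceding remark. For $\vx$ it holds because $\vx,\vb_1,\dots,\vb_k$ are the only vectors of $T$ whose $\vt$-entry is not positive. For $\va_j$, consider the $\vx$-entry plus $h_j$ times the $\vb_j$-entry. This linear form is nonnegative on $T$, zero on $\va_j$, and positive on $\vx$ and on all $\va_i$ with $i\neq j$. So these vectors do not occur in an expression for a multiple of $\va_j$. The $\vx$-entry then determines the coefficient of $\va_j$, and the other terms, having sum zero, all vanish. This proves (\ref{excluded}).

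Call one of the relations (\ref{relu}), (\ref{relab}) {\it split} if both $T_1$ and $T_2$ contain some of its vectors. Any proper subset of the vectors in such a relation is linearly independent. So if we move all terms of a split relation to one side, those from $T_1$ add up to a nonzero multiple of $\vw$, and so do those from $T_2$.

Suppose that none of the relations (\ref{relu}) is split. Then $\vz$ and all $\vb_i,\vu_i$ lie in one part, say $T_1$. Hence $T_2$ meets $\{\vx,\va_j\}$ for some $j$. Relation (\ref{relab}) for $j$ makes $\vw$ proportional to $\vx$, $\va_j$ or $\va_j-h_j\vx$, contrary to (\ref{excluded}).

So (\ref{relu}) is split for some $i$. One of its three vectors is separated from the other two, and is therefore proportional to $\vw$. By (\ref{excluded}) this vector is $\vu_i$. Say $\vu_i\in T_2$ and $\vb_{i-1},\vz\in T_1$. Up to scalars, the nonzero partial sums of (\ref{relab}) with zero $\vx$-entry are $\vb_i$, $\vz$ and $\va_i-h_i\vx$. None of them is proportional to $\vu_i$. Hence (\ref{relab}) is not split for this $i$, that is, $\vx,\va_i,\vb_i\in T_1$.

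Now (\ref{relmix}) gives $\vu_i\in\bz T_1\cap\bz T_2$. So $\vu_i$ is a positive integer multiple of $\vw$, and $p^{\nu}\vu_i\in\bn T_1$. Comparing entries, we see that only $\vb_{i-1}$ and $\vz$ can occur in an expression for $p^\nu\vu_i$ by vectors of $T_1$. Therefore $M$ divides $p^{\nu}n_i$, and $p=p_i$.\fine

We now turn to the restrictions that hold for an arbitrary toric variety $V\subset K^N$. Criteria like the following one appear in \cite{EV} and \cite{KMT}.
\begin{lemma}\label{criterion} Let $\xi^{\alpha_j}-\xi^{\beta_j}$, $j=1,\dots,s$, be binomials vanishing on $V$. They define $V$ if and only if the following conditions hold.
\begin{list}{}{}
\item{(a)} If $\sigma\subset\{1,\dots,N\}$ is not a face, then, for some $j$, it contains exactly one of the sets $\supp\alpha_j$ and $\supp\beta_j$.
\item{(b)} For every face $\sigma$ and every prime $\ell\neq\chr K$, the exponent vectors of the binomials supported on $\sigma$ generate $R_\sigma/\ell R_\sigma$.
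\end{list}
\end{lemma}
\demo If (a) fails for $\sigma$, then the point with entries 1 on $\sigma$ and 0 elsewhere is a common zero which, by (II), is not on $V$. If (a) holds, the support of every common zero is a face.

Let $\sigma$ be a face, and let $L\subset R_\sigma$ be generated by the exponent vectors of the binomials supported on $\sigma$. The points with support $\sigma$ are the characters $\bz^\sigma\to K^*$. The common zeros among them are the characters trivial on $L$, and the points of $V$ are those trivial on $R_\sigma$. Since $K^*$ is divisible, these two sets coincide if and only if $R_\sigma/L$ has no nontrivial character with values in $K^*$. This is condition (b) for $\sigma$.\fine

Thus $\bara V$ depends only on the characteristic, and a binomial system defining $V$ in characteristic 0 defines it in every characteristic. To pass between positive characteristics we need a local-global principle.
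\begin{lemma}\label{localglobal} Let $H$ be a finitely generated abelian group, and let $L_1,\dots,L_s$ be nonzero lattices with homomorphisms $L_j\to H$. Let $C_j\subset L_j\otimes\br$ be nonempty open cones, and let $r$ be a prime. Suppose that for each prime $\ell\neq r$ there are $\gamma_j\in L_j$ whose images generate $H/\ell H$. Then there are nonzero $\gamma_j\in L_j\cap C_j$ whose images generate $H/\ell H$ for all primes $\ell\neq r$ simultaneously.
\end{lemma}
\demo We use induction on $s$; for $s=0$ there is nothing to prove. Call $\gamma\in L_1$ {\it $\ell$-good} if $\gamma,\gamma_2,\dots,\gamma_s$ generate $H/\ell H$ for suitable $\gamma_j\in L_j$. It suffices to find a nonzero $\gamma_1\in L_1\cap C_1$ which is $\ell$-good for all $\ell\neq r$, since the induction hypothesis then applies to the quotient of $H$ by the image of $\gamma_1$.

Fix $\ell\neq r$. If some choice of $\gamma_2,\dots,\gamma_s$ generates $H/\ell H$, then every element of $L_1$ is $\ell$-good. Otherwise, $\gamma$ fails to be $\ell$-good exactly when its image lies in all the hyperplanes of $H/\ell H$ spanned by such choices. Hence the elements which are not $\ell$-good, if there are any, form a proper subgroup of $L_1$ containing $\ell L_1$.

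Next we find a surjective linear form $f:L_1\to\bz$ and a finite set $\Sigma\subset\cP\setminus\{r\}$ such that
\begin{equation}\label{good}
\gamma\mbox{ is $\ell$-good whenever }\ell\notin\Sigma\cup\{r\}\mbox{ and }\ell\nmid f(\gamma).
\end{equation}
Take $\gamma_1^0,\dots,\gamma_s^0$ generating $H/\ell_0H$ for one prime $\ell_0\neq r$. They generate a subgroup of finite index. So the quotient $H'$ of $H$ by the images of $\gamma_2^0,\dots,\gamma_s^0$ has rank at most 1. Let $H''$ be its torsion subgroup. If $H'$ is finite, take any surjective $f$ and put $c=1$. Otherwise the map $L_1\to H'/H''\simeq\bz$ is nonzero, and we write it as $cf$ with $f$ surjective. In both cases (\ref{good}) holds if $\Sigma$ is the set of primes $\ell\neq r$ dividing $c\,|H''|$.

After changing the sign of $f$ if necessary, the real hyperplane $\Pi=\{f=1\}$ meets $C_1$. The set $\Pi\cap L_1$ generates $L_1$, so it contains an $\ell$-good element for each $\ell\in\Sigma$. By the Chinese Remainder Theorem it contains an element $\gamma$ which is $\ell$-good for all $\ell\in\Sigma$. Let $n$ be the product of the primes in $\Sigma$. The points $\gamma+nr^{-\nu}\kappa$, with $\nu\in\bn$ and $\kappa\in\ker f$, are dense in $\Pi$, so one of them lies in $C_1$. For this point put $\gamma_1=r^{\nu}\gamma+n\kappa\in L_1\cap C_1$. It is $\ell$-good for $\ell\in\Sigma$, because it is congruent to $r^\nu\gamma$ modulo $\ell$. It is $\ell$-good for the other primes $\ell\neq r$ by (\ref{good}), because $f(\gamma_1)=r^{\nu}$.\fine

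The argument below extends to arbitrary systems an observation made in \cite{B4}, Lemma 1, for a single $p$-gluing.
\begin{proposition}\label{finiteorall} Let $V$ be a toric variety and let $s\in\bn$. The set of primes $p$ such that $\bara V\leq s$ in characteristic $p$ is either finite or equal to $\cP$.
\end{proposition}
\demo The {\it pattern} of a system of binomials $\xi^{\alpha_j}-\xi^{\beta_j}$ is the list of pairs $(I_j,J_j)=(\supp\alpha_j,\supp\beta_j)$. There are finitely many patterns of length at most $s$. So if the set is infinite, one pattern belongs to defining systems in two distinct positive characteristics. We show that it then belongs to a defining system in any given positive characteristic $r$.

Condition (a) of Lemma \ref{criterion} depends only on the pattern. So does the smallest face $\sigma_j$ on which the $j$-th binomial is supported. For a face $\sigma$, let $H_\sigma$ be the quotient of $R_\sigma$ by the sum of the $R_\tau$ over all faces $\tau\subsetneq\sigma$. By induction on the size of the face, condition (b) for a fixed $\ell$ is equivalent to the following:
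\begin{list}{}{}
\item{(b$'$)} for every face $\sigma$, the vectors $\alpha_j-\beta_j$ with $\sigma_j=\sigma$ generate $H_\sigma/\ell H_\sigma$.
\end{list}
Let $L_j\subset R_{\sigma_j}$ be the lattice of relations with support in $I_j\cup J_j$. Let $C_j\subset L_j\otimes\br$ be the open cone of vectors which are positive on $I_j\setminus J_j$ and negative on $J_j\setminus I_j$. Since the pattern occurs, $L_j\neq0$ and $C_j\neq\emptyset$. Every nonzero $\gamma\in L_j\cap C_j$ is the exponent vector of a binomial with supports $(I_j,J_j)$: multiply $\xi^{\gamma^+}-\xi^{\gamma^-}$ by the product of the $\xi_i$ with $i\in I_j\cap J_j$.

Each prime $\ell$ differs from at least one of the two given characteristics. So for each $\ell$, condition (b$'$) is satisfied by some vectors in the lattices $L_j$. For every face $\sigma$ we apply Lemma \ref{localglobal} to $H_\sigma$ and the indices $j$ with $\sigma_j=\sigma$. This gives a system with the same pattern which satisfies (b$'$) for all $\ell\neq r$. By Lemma \ref{criterion} it defines $V$ in characteristic $r$.\fine

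\begin{theorem}\label{mainbar} For a function $e:\cP_0\to\bn$ the following are equivalent.
\begin{list}{}{}
\item{(i)} There is a toric variety $V$ such that $\bara V=\codim V+e(\chr K)$ for every $K$.
\item{(ii)} There is an integer $m\leq e(0)$ such that $e(p)\leq m$ for all primes $p$, with equality for all but finitely many $p$.
\end{list}
The variety in (i) can be chosen projective.
\end{theorem}
\demo Assume (i). By Lemma \ref{criterion} we have $e(p)\leq e(0)$ for all $p$. Let $m$ be the least integer such that $e(p)\leq m$ for infinitely many $p$. Then $m\leq e(0)$, and Proposition \ref{finiteorall} gives (ii).

For the converse, we first check that for every finite set $S\subset\cP$ there is a toric variety for which $\bara-\codim$ is 0 if $\chr K\in S$, and 1 otherwise. If $S\neq\emptyset$, take $W'(S)$. In positive characteristic the claim follows from Propositions \ref{barupper} and \ref{barlower} and (G1). It then follows in characteristic 0 as well, where $\bara$ takes its largest value.

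If $S=\emptyset$, take $W(6)$, which has codimension 2 and is defined by $E_1,F_1,G_1$. The coordinates $\{x_1,u_1,z_1\}$ and $\{y_1,v_1,z_1\}$ form two faces. Their relation lattices are generated by the exponent vectors $\gamma$ and $\gamma'$ of $F_1$ and $G_1$. So a defining system of two binomials would have multiples of $\gamma$ and $\gamma'$ as exponent vectors. But $\gamma-\gamma'$ is 6 times the exponent vector of $E_1$. Hence these vectors generate neither $R/2R$ nor $R/3R$, and condition (b) fails in every characteristic.

Now assume (ii). For $j=1,\dots,m$ let $V_j$ be such a variety for the finite set $S_j=\{p\in\cP\mid e(p)<j\}$. A prime $p$ lies outside exactly $e(p)$ of the sets $S_j$. Let $C$ be the monomial curve $(t^3,t^4,t^5)$. The set $\{3,4,5\}$ is the $p$-gluing of the completely glued sets $\{3,4\}$ and $\{5\}$ for every $p$, and the ideal of $C$ is minimally generated by three binomials. By (G1) and (G2), $\bara C$ is 2 in positive characteristic and 3 in characteristic 0. By Lemma \ref{faces} (i), the variety
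$$V=K\times V_1\times\cdots\times V_m\times C^{\,e(0)-m}$$
satisfies (i). By Lemma \ref{homog}, so does $V^h$.\fine

Taking the zero set of $e$, we obtain the answer to the question raised in \cite{B4}.
\begin{corollary}\label{barsets} A subset of $\cP_0$ is the set of characteristics in which some toric variety is a binomial set-theoretic complete intersection if and only if it is a finite subset of $\cP$, or $\cP$, or $\cP_0$.
\end{corollary}

\section{A lower bound for the arithmetical rank}
As in \cite{BS}, \cite{BL} and \cite{B2}, the lower bound comes from \'etale cohomology. We express it in terms of the perverse $t$-structure, for which we refer to \cite{BBD}. Let $\ell\neq\chr K$ be a prime and put $\Lambda=\bz/\ell\bz$. For a nonempty algebraic set $X$ define
$$\depth_\ell X=\max\{n\mid\Lambda_X[n]\in{}^{\rm p}D^{\geq0}\},\qquad
\delta(X)=\max_{\ell\neq\chr K}(\dim X-\depth_\ell X).$$
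We have $0\leq\depth_\ell X\leq\dim X$ and $\depth_\ell K^N=N$. This is the \'etale form of the rectified homological depth of Hamm and L\^e \cite{HL}. Its analogue with rational coefficients computes the local cohomological dimension of complex varieties \cite{RSW}, and has been studied for normal toric varieties in \cite{KV}. We write $\hc$ for cohomology with compact support and coefficients in $\Lambda$. The following consequences of Artin's vanishing theorem are well known.
\begin{lemma}\label{artin} Let $X$ be a nonempty affine algebraic set.
\begin{list}{}{}
\item{(i)} $\hc^i(X)=0$ for $i<\depth_\ell X$.
\item{(ii)} If $Z\neq\emptyset$ is defined in $X$ by $s$ equations, then $\depth_\ell Z\geq\depth_\ell X-s$.
\item{(iii)} If $X\subset K^N$, then $\ara X\geq\codim X+\delta(X)$.
\end{list}
\end{lemma}
\demo For an affine morphism $f$, the functor $Rf_!$ preserves ${}^{\rm p}D^{\geq0}$ (\cite{BBD}, 4.1.2). Applied to the map from $X$ to a point, this gives (i). For (ii) we may assume $s=1$. Then the inclusion $j:X\setminus Z\to X$ is affine. With $n=\depth_\ell X$, the first two terms of the triangle
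$$j_!\Lambda[n]\longrightarrow\Lambda_X[n]\longrightarrow\Lambda_Z[n]\longrightarrow$$
lie in ${}^{\rm p}D^{\geq0}$. So the third lies in ${}^{\rm p}D^{\geq-1}$, as required. Finally, (iii) is (ii) applied to $X\subset K^N$.\fine

We return to the variety $W=W(m_1,\dots,m_k)$. Let $Z(W)$ be its section by the $k$ equations $z_1=\cdots=z_k=1$. By Lemma \ref{points}, the projection $\pi:Z(W)\to Y$ is finite and surjective. Hence $\dim Z(W)=k+1=\dim W-k$.
\begin{proposition}\label{nonvanishing} Suppose that $\chr K\notin S(W)$. Let $\ell\neq\chr K$ be a prime such that $\ell\equiv1$ {\rm (mod} $m_1\cdots m_k${\rm )}. Then $\hc^k(Z(W))\neq0$.
\end{proposition}
\demo Let $\Gamma_i$ be the group of $m_i$-th roots of unity in $K$. By assumption, each $\Gamma_i$ is a nontrivial cyclic group whose order divides $\ell-1$. Let $\Gamma=\Gamma_1\times\cdots\times\Gamma_k$ act on $Z(W)$, with $\Gamma_i$ multiplying the coordinates $u_i$ and $v_i$. The map $\pi$ is $\Gamma$-invariant. So $\pi_*\Lambda$ is the direct sum of its eigensheaves ${\cal F}_\chi$, where $\chi$ runs through the characters $\Gamma\to\Lambda^*$. Choose $\chi$ nontrivial on every factor $\Gamma_i$, and put
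$$U=\{(x,y)\in Y\mid(x_i,y_{i+1})\neq(0,0)\mbox{ for all }i\}.$$
Over a point of $Y$ with $x_i=y_{i+1}=0$, the group $\Gamma_i$ acts trivially on the fibre of $\pi$. Hence ${\cal F}_\chi$ vanishes outside $U$. Over $U$, the $t_i$ of Lemma \ref{points} are regular functions, given locally by $u_i/x_i$ or $v_i/y_{i+1}$. They identify $\pi^{-1}(U)$ with $U\times\Gamma$. So ${\cal F}_\chi$ is the extension by zero of the constant sheaf $\Lambda_U$. Since $\pi$ is finite, $\hc^k(U)$ is a direct summand of $\hc^k(Z(W))$.

It remains to describe $U$. The equation $Q_i=0$ says that the vectors $(x_{i+1},y_i)$ and $(x_i,y_{i+1})$ are linearly dependent. On $U$ the second one is nonzero, so there is a unique regular function $r_i$ on $U$ such that
\begin{equation}\label{ratios}x_{i+1}=r_ix_i,\qquad y_i=r_iy_{i+1}.\end{equation}
Going once around the cycle, we get $(x_1,y_2)=r_1\cdots r_k\,(x_1,y_2)$. Thus $r_1\cdots r_k=1$. Conversely, a nonzero pair $(x_1,y_2)$ and elements $r_1,\dots,r_k$ with product 1 determine, by (\ref{ratios}), exactly one point of $U$. Therefore
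$$U\simeq(K^2\setminus\{0\})\times(K^*)^{k-1}.$$
Both $\hc^1(K^2\setminus\{0\})$ and $\hc^1(K^*)$ are isomorphic to $\Lambda$. The K\"unneth formula now gives $\hc^k(U)\neq0$.\fine

\begin{corollary}\label{araW} We have
$$\ara W=\left\{\begin{array}{ll}3k-1&\mbox{if }\chr K\in S(W),\\ 3k&\mbox{otherwise.}\end{array}\right.$$
In particular, for every finite set $S$ of primes there is a projective toric variety which is a set-theoretic complete intersection if and only if $\chr K\in S$.
\end{corollary}
\demo The upper bounds are given by Proposition \ref{equations}. Let $\chr K\notin S(W)$. By Dirichlet's theorem there is a prime $\ell$ as in Proposition \ref{nonvanishing}. The three parts of Lemma \ref{artin} give, in turn, $\depth_\ell Z(W)\leq k$, $\depth_\ell W\leq2k$ and $\ara W\geq3k$. For the last claim take $W^h$, where $S(W)=S$. By Lemma \ref{homog}, its equations can be taken homogeneous.\fine

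\begin{corollary}\label{nonbinomial} Let $p$ and $q$ be distinct primes. In characteristic $p$, the variety $W(p,q)$ is a set-theoretic complete intersection, but not a binomial one.
\end{corollary}
\demo By Lemma \ref{points}, the point with $x_2=y_1=u_2=v_2=z_2=1$ and all other entries zero lies on $W(p,q)$. So these five coordinates form a face. The corresponding section is $W(q)$, which by Corollary \ref{araW} is not a set-theoretic complete intersection in characteristic $p$. Now apply Lemma \ref{faces} (ii) and Corollary \ref{stci}.\fine

Next we determine how the bound $\delta$ can depend on the characteristic. Since \'etale cohomology is invariant under extensions of algebraically closed fields, $\delta(V)$ depends only on $\chr K$ when $V$ is toric.
\begin{proposition}\label{semicont} For every toric variety $V=V_T$, the function $\chr K\mapsto\delta(V)$ is admissible.
\end{proposition}
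\demo Write $V_p$ for the variety in characteristic $p\in\cP_0$. Let $p$ and $\ell$ be distinct primes, and let ${\cal O}$ be the ring of Witt vectors of $\overline{\mathbb F}_p$. The geometric fibres of ${\cal V}={\rm Spec}\,{\cal O}[\bn T]$ are $V_0$ and $V_p$. We claim that the constant sheaf $\Lambda$ on $\cal V$ has no vanishing cycles.

The scheme $\cal V$ is the disjoint union of the locally closed tori ${\cal T}_\sigma={\rm Spec}\,{\cal O}[\bz T_\sigma]$, where $\sigma$ is a face and $T_\sigma=\{\vt_j\mid j\in\sigma\}$. So it suffices to prove the claim for the extension by zero ${\cal G}_\sigma$ of the constant sheaf on ${\cal T}_\sigma$. A regular subdivision of the cone dual to $T_\sigma$ gives a smooth toric $\cal O$-scheme $\cal X$, with an open immersion $j:{\cal T}_\sigma\to{\cal X}$ and a proper morphism $g:{\cal X}\to{\cal V}$ such that $gj$ is the inclusion. Then ${\cal G}_\sigma=Rg_*j_!\Lambda$. The sheaf $j_!\Lambda$ has a finite resolution by sums of constant sheaves on $\cal X$ and on the intersections of its boundary divisors. All these schemes are smooth over $\cal O$, so $j_!\Lambda$ has no vanishing cycles. Since vanishing cycles commute with proper direct images, the claim follows.

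Thus the nearby cycle functor takes $\Lambda_{V_0}$ to $\Lambda_{V_p}$. This functor is exact for the perverse $t$-structures (\cite{I}, Section 4). Hence $\depth_\ell V_p\geq\depth_\ell V_0$ for all $\ell\neq p$, and so $\delta(V_p)\leq\delta(V_0)$.

Now fix $\ell$ with $\delta(V_0)=\dim V_0-\depth_\ell V_0$. Let $\iota$ be the inclusion of $V$ in the affine $N$-space. By duality, $\depth_\ell V\geq n$ if and only if
$$\dim\supp{\cal H}^i(\iota^!\Lambda)\leq2N-i-n\qquad\mbox{for all }i,$$
where the empty set has dimension $-\infty$. Consider the same sheaves over $\bz[1/\ell]$. By the generic base change theorem (\cite{D}, Th\'eor\`eme 1.9), applied to the inclusion of the complement of $V$, they are constructible and commute with passage to the fibres once finitely many primes are inverted. After inverting finitely many more, the fibres of their supports have constant dimension. So for almost all $p$ we have $\depth_\ell V_p=\depth_\ell V_0$, and hence $\delta(V_p)\geq\delta(V_0)$.\fine

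We can now put the results of Sections 2 and 4 together.
\begin{theorem}\label{mainara} For a function $e:\cP_0\to\bn$ the following are equivalent.
\begin{list}{}{}
\item{(i)} $e(p)\leq e(0)$ for all primes $p$, with equality for all but finitely many $p$.
\item{(ii)} There is a toric variety $V$ such that $\delta(V)=e(\chr K)$ for every $K$.
\item{(iii)} There is a projective toric variety $V$ such that, for every $K$,
$$\ara V-\codim V=\delta(V)=e(\chr K),$$
and $V$ is defined by $\ara V$ homogeneous equations.
\end{list}
\end{theorem}
\demo Clearly (iii) implies (ii), and (ii) implies (i) by Proposition \ref{semicont}. Assume (i), and put $m=e(0)$. For $j=1,\dots,m$ choose a variety $W_j$ of our main family with $S(W_j)=\{p\in\cP\mid e(p)<j\}$. Let
$$V=(K\times W_1\times\cdots\times W_m)^h.$$
Fix $K$, and let $J$ be the set of indices $j$ with $\chr K\notin S(W_j)$. Then $|J|=e(\chr K)$. By Proposition \ref{equations} and Lemma \ref{homog}, $V$ is defined by $\codim V+|J|$ homogeneous equations. In view of Lemma \ref{artin} (iii), it remains to prove that $\delta(V)\geq|J|$.

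We cut $V$ by the following equations. Set the new indeterminates of Lemma \ref{homog} equal to 1. In each factor $W_j$ with $j\in J$, set all $z_i$ equal to 1. In each of the other factors, set a weighted homogeneous system of parameters equal to 0, which leaves only the origin. The resulting set is isomorphic to
$$Z=\prod_{j\in J}Z(W_j),$$
and we have used $\dim V-\dim Z$ equations. Choose a prime $\ell\neq\chr K$ which is congruent to 1 modulo the product of all the exponents $m_i$ occurring in $W_1,\dots,W_m$. Proposition \ref{nonvanishing} and the K\"unneth formula give $\hc^{\dim Z-|J|}(Z)\neq0$. By Lemma \ref{artin} (ii) and (i),
$$\depth_\ell V\leq\depth_\ell Z+\dim V-\dim Z\leq\dim V-|J|.$$
Hence $\delta(V)\geq|J|$.\fine

We leave open whether $\ara V-\codim V$ is admissible for every toric variety $V$. By Proposition \ref{semicont}, a counterexample would satisfy $\ara V>\codim V+\delta(V)$ in some characteristic.

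\end{document}
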